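# Threshold Effects on Heavy Quark Production in Polarized γγ Interactions: the P Wave at NNLO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photons of opposite helicity produce a slow heavy quark pair in a P wave, where the QCD threshold enhancement has been known only to next-to-leading order. We obtain it at next-to-next-to-leading order, to all orders in $\alpha_s/\beta$, in the narrow width approximation. The running potential turns the Sommerfeld factor of any partial wave into a single convergent product, and the relativistic corrections to the triplet P waves reduce to digamma functions. Explicit results are given for the continuum and for every bound state.

## I. Introduction

Éboli, Gonzalez-Garcia, Halzen and Novaes [1] showed that gluon exchange strongly enhances $\gamma\gamma\to t\bar t$ near threshold. They multiplied the direct Born cross section by the leading order S-wave Sommerfeld factor and neglected the bound states. That factor applies when the photons have equal helicities. With back-scattered laser light one can also select opposite helicities, for which the S wave is forbidden [2]. In this paper we compute this second channel at next-to-next-to-leading order (NNLO).

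For equal helicities the resummed cross section is known at NNLO [3,4]. For opposite helicities it was obtained at next-to-leading order (NLO) by Penin and Pivovarov [3], and in dimensional regularization by Beneke, Piclum and Rauh [5]. To our knowledge it has not been taken further. At fixed order, the polarized cross sections are known analytically at $O(\alpha_s)$ [6], and the unpolarized one numerically at $O(\alpha_s^2)$ [7].

Some ingredients of the next order are available. Sang, Feng, Jia and Liang computed the two-loop hard amplitude [8], and Hoang and Ruiz-Femenía the anomalous dimensions [9]. The closest work is by Chung [10], who converted P-wave bound state wave functions from a position space cutoff to the $\overline{\rm MS}$ scheme at two loops. What is missing is the NNLO P-wave spectral function, including the second iteration of the running potential. We derive it here.

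Our method combines four known tools:

- the determinant form of the Jost function [11];
- the Laguerre expansion of the Coulomb Green function, as used in [3];
- the reduction of the Breit Hamiltonian by equations of motion [12];
- the short-distance series of the wave function in noninteger dimension [13].

Section II gives the factorized cross section and Sec. III the polarized luminosities. The threshold factors are derived in Sec. IV. Section V contains the results and their checks, and Sec. VI our conclusions.

## II. Heavy quark production in polarized γγ collisions

We consider direct photons of invariant mass $\sqrt{\hat s}$ and a stable quark of pole mass $m$ and charge $e_Q$. We write

$$
E=\sqrt{\hat s}-2m,\quad p^2=mE+\frac{E^2}{4},\quad \beta=\frac{2p}{\sqrt{\hat s}},\quad a=C_F\alpha_s,\quad x=\frac{\alpha_s}{4\pi},
$$

where $\alpha_s=\alpha_s(\mu)$ has $n_l$ light flavors. We count $\alpha_s\sim\beta$. NNLO then means all terms of relative size $(\alpha_s/\beta)^k\{1;\ \alpha_s,\beta;\ \alpha_s^2,\alpha_s\beta,\beta^2\}$, with their logarithms.

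The Born cross section for opposite helicities is [6]

$$
\hat\sigma^0_{+-}=\frac{2\pi N_c\alpha^2e_Q^4}{\hat s}\left[(5-\beta^4)\ln\frac{1+\beta}{1-\beta}-10\beta+2\beta^3\right]=\sigma_P\,\beta^3\left[1+O(\beta^4)\right], \tag{1}
$$

with $\sigma_P=32\pi N_c\alpha^2e_Q^4/(3\hat s)$. Two photons with $|J_z|=2$ have $P=C=+$ [14], so the pair is a spin triplet with odd orbital momentum $\ell$. F waves enter the total rate at relative order $\beta^4$. Only the color singlet ${}^3P_2$ state therefore contributes at NNLO.

We use the standard factorization of potential nonrelativistic QCD [15], in which ultrasoft gluons first appear one order beyond NNLO. The pair is created by $\psi^\dagger\sigma^{(i}D^{j)}\chi$, whose matrix element is the gradient of the wave function $\Psi$ at the origin.

Operators of relative order $\beta^2$ are needed only at tree level. Those containing a chromoelectric field give scaleless integrals. In the others, ${\bf p}^2$ may be replaced by $mE$, because the potential term in the equation of motion is also scaleless. Their effect, like that of flux and phase space, is thus already contained in Eq. (1), and

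$$
\hat\sigma_{+-}=\sigma_P\,{\cal C}\,\rho(E),\qquad \rho(E>0)=\beta^3\,\frac{|\nabla\Psi(0)|^2_{\overline{\rm MS}}}{|\nabla\Psi(0)|^2_{\rm free}}. \tag{2}
$$

The two wave functions have the same momentum $p$ and the same amplitude at infinity.

The hard factor ${\cal C}$ is the squared modulus of the normalized helicity-two coefficient in Eqs. (8b), (14) and (16b) of [8]. At factorization scale $\mu_f$ it is

$$
{\cal C}=1-4C_F\frac{\alpha_s}{\pi}+\frac{\alpha_s^2}{\pi^2}\left[4C_F^2-C_F\beta_0\ln\frac{\mu^2}{m^2}-2\pi^2\gamma_2\ln\frac{\mu_f}{m}+2\Delta\right], \tag{3}
$$

where $\beta_0=11-2n_l/3$, $\gamma_2=13C_F^2/60+C_FC_A/6$, and

$$
\Delta=-5.93024\,C_F^2-5.78205\,C_FC_A+C_FT_F\left[\left(\frac{43}{36}+\frac{\pi^2}{16}\right)n_l-0.06651-0.66987\sum_{i=1}^{n_l}\frac{e_i^2}{e_Q^2}\right].
$$

Our task is to compute $\rho$.

## III. Distribution Functions

Let $F_i(\omega)$ be the photon spectrum of beam $i$, and $\xi_i(\omega)$ the mean helicity at energy fraction $\omega$. For laser back-scattering these functions are given in [16]. With $z^2=\hat s/s$, the luminosities for equal and opposite helicities are

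$$
\frac{dL_{+\pm}}{dz}=z\int\frac{d\omega}{\omega}F_1(\omega)F_2(z^2/\omega)\left[1\pm\xi_1(\omega)\xi_2(z^2/\omega)\right]. \tag{4}
$$

Below threshold $\rho=\sum_nZ_n\delta(E-E_n)$. The opposite helicity part of the $e^+e^-$ cross section is therefore

$$
\sigma_{+-}=\int_{E>0}dz\,\frac{dL_{+-}}{dz}\,\hat\sigma_{+-}+\frac{\cal C}{\sqrt s}\sum_{n\ge2}Z_n\left[\sigma_P\frac{dL_{+-}}{dz}\right]_{E=E_n}. \tag{5}
$$

We need both the continuum and the residues $Z_n$.

## IV. Threshold Behavior

The static potential must be treated to second order in $x$, and the relativistic terms to first order. Their cross terms lie beyond NNLO, so we compute the two effects separately.

*The running potential.* With $t=\ln(\mu re^{\gamma_E})$, the singlet potential is $-(a/r)[1+W(t)]$, where [17]

$$
W=xv_1+x^2v_2,\qquad v_1=a_1+2\beta_0t,\qquad v_2=a_2+\frac{\pi^2\beta_0^2}{3}+(4a_1\beta_0+2\beta_1)t+4\beta_0^2t^2. \tag{6}
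$$

Here $\beta_1=102-38n_l/3$, $a_1=31/3-10n_l/9$ and $a_2=456.749-66.354n_l+1.2346n_l^2$.

Let $U=(ma/r)(1+W)$, and let $G_0$ be the outgoing inverse of $-\partial_r^2+\ell(\ell+1)/r^2-p^2$. If $U$ is cut off at a radius $R$, the Jost function is [11]

$$
F_R=\det(1-G_0U_R)=e^{-{\rm Tr}\,G_0U_R}\,{\det}_2(1-G_0U_R), \tag{7}
$$

and the enhancement factor is $S_\ell=\lim_{R\to\infty}|F_R|^{-2}$.

Both $U^2$ and $U'$ are integrable at infinity. The WKB solutions are therefore asymptotically exact, locally uniformly for ${\rm Im}\,p\ge0$, $p\ne0$. They give $F_R\sim{\rm const}\cdot\exp[-\frac{i}{2p}\int^RU\,dr]$. The nonoscillating part of $G_0(r,r)$ is $i/2p+O(r^{-2})$, so the trace in Eq. (7) carries exactly this divergence.

Hence $\det_2$ has a limit $D$, analytic in the upper half plane and continuous up to real $p\neq0$, and

$$
S_\ell=\exp\left(2\,{\rm Re\,Tr}\,G_0U\right)|D|^{-2}. \tag{8}
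$$

We evaluate both factors at $p=i\kappa$ with $\kappa>0$, and then continue to $\kappa=-ip$.

For the trace we use $G_0(r,r)=rI_{\ell+1/2}(\kappa r)K_{\ell+1/2}(\kappa r)$. For $-1<\nu<0$,

$$
\int_0^\infty dr\,r^{\nu-1}G_0(r,r)=\kappa^{-1-\nu}\,\frac{\Gamma(\frac{1+\nu}{2})\,\Gamma(-\frac\nu2)\,\Gamma(\ell+1+\frac\nu2)}{4\sqrt\pi\,\Gamma(\ell+1-\frac\nu2)}.
$$

At real $p$ the real part of the integral converges also for $0\le\nu<1$, so it can be expanded about $\nu=0$:

$$
2\,{\rm Re\,Tr}\left(G_0\frac{e^{\nu t}}{r}\right)=\frac{\pi}{2p}\exp\left[\nu\bar t+\frac{\pi^2\nu^2}{24}+O(\nu^3)\right],\qquad \bar t=\ln\frac{\mu}{2p}+H_\ell .
$$

Here $H_n^{(k)}=\sum_{j=1}^nj^{-k}$ and $H_n=H_n^{(1)}$. In the trace, $t$ is thus replaced by $\bar t$, and $t^2$ by $\bar t^2+\pi^2/12$. With $\eta=ma/2p$,

$$
2\,{\rm Re\,Tr}\,G_0U=\pi\eta(1+\overline W),\qquad \overline W=W(\bar t)+\frac{\pi^2\beta_0^2x^2}{3}. \tag{9}
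$$

For the determinant we use the functions $u_n\propto r^{\ell+1}e^{-\kappa r}L^{2\ell+1}_{n-\ell-1}(2\kappa r)$, $n>\ell$, orthonormal with weight $1/r$. In this basis $G_0U$ is the matrix $(\lambda/n)(\delta_{nj}+W_{nj})$, with $\lambda=ma/2\kappa$.

The matrix of $t$ follows by differentiating that of $r^\nu$ at $\nu=0$, using

$$
L_k^{A}=L_k^{A+\nu}-\nu\sum_{i<k}\frac{L_i^{A+\nu}}{k-i}+O(\nu^2).
$$

With $P_n=(n+\ell)!/(n-\ell-1)!$, one finds

$$
t_{nn}\equiv t_n=\ln\frac{\mu}{2\kappa}+H_{n+\ell},\qquad t_{nj}=t_{jn}=-\frac{\sqrt{P_n/P_j}}{j-n}\quad(j>n). \tag{10}
$$

To second order in $W$,

$$
\ln D=\sum_n\left[\ln\Big(1-\frac\lambda n\Big)+\frac\lambda n-\frac{\lambda^2W_{nn}}{n(n-\lambda)}\right]-\frac{\lambda^2}{2}\sum_{n,j}\frac{W_{nj}^2}{(n-\lambda)(j-\lambda)}. \tag{11}
$$

Equation (6) gives $W_{nn}=W(t_n)+4\beta_0^2x^2\sum_{j\ne n}t_{nj}^2$. Off the diagonal it gives $W_{nj}=2\beta_0x\,t_{nj}+O(x^2)$. Partial fractions reduce the off-diagonal sum to

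$$
\frac12\sum_{n\ne j}\frac{t_{nj}^2}{(n-\lambda)(j-\lambda)}=\sum_n\frac{1}{n-\lambda}\sum_{j\ne n}\frac{t_{nj}^2}{j-n}.
$$

This step leaves no boundary term. With both indices cut off at $N$, the error is of order $\sum_{n\le N}n^{-1}\sum_{j>N}(j-n)^{-3}$, which tends to zero.

Equation (11) is therefore the expansion through $x^2$ of

$$
D(\kappa)=\prod_{n>\ell}\Big(1-\frac{\lambda_n}{n}\Big)e^{\lambda_n/n},\qquad \lambda_n=\lambda\left[1+W(t_n)+4\beta_0^2x^2h_n\right], \tag{12}
$$

where $h_n=\sum_{j\ne n}j\,t_{nj}^2/(j-n)$. For $\ell=1$ we have $P_n=n(n^2-1)$, and partial fractions give

$$
\begin{aligned}
h_n={}&n\left(\zeta_3-H_n^{(3)}\right)+\frac{(4n^2-2)H_n^{(2)}-2n^2\zeta_2}{n^2-1}\\
&+\frac{P_n}{2}\left[\frac{H_{n-1}}{(n-1)^3}-\frac{H_{n+1}}{(n+1)^3}\right]-\frac{(12n^2-2)H_n-7n^2+n}{2P_n}.
\end{aligned} \tag{13}
$$

The $h_n$ are bounded and $\lambda_n=O(\ln^2n)$, so the product converges absolutely. Above threshold $\lambda=i\eta$ and $t_n=\ln(\mu/2p)+i\pi/2+H_{n+\ell}$. For every partial wave we thus have, through order $x^2$,

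$$
S_\ell=e^{\pi\eta(1+\overline W)}\prod_{n>\ell}\left|\Big(1-\frac{\lambda_n}{n}\Big)e^{\lambda_n/n}\right|^{-2}. \tag{14}
$$

At $x=0$ and $\ell=0$ this is the factor $2\pi\eta/(1-e^{-2\pi\eta})$ used in [1].

*The relativistic terms.* These make $\nabla\Psi(0)$ divergent. To match the scheme of Eq. (3), we work in $d=3-2\epsilon$ space dimensions, with the operator conventions of [10]. The Coulomb potential becomes

$$
V=-a\left(\frac{\mu_f^2e^{\gamma_E}}{4}\right)^{\epsilon}\frac{\Gamma(\frac12-\epsilon)}{\sqrt\pi}\,r^{2\epsilon-1},\qquad (rV)^2=a^2\left[1+4\epsilon\ln(\mu_fre^{\gamma_E})+O(\epsilon^2)\right]. \tag{15}
$$

Apart from contact terms, which do not act on P waves, the perturbation of ${\cal H}_0={\bf p}^2/m+V$ is [15]

$$
\delta{\cal H}=-\frac{{\bf p}^4}{4m^3}+\frac{\{{\bf p}^2,V\}}{2m^2}+\left[\frac{1-2\epsilon}{4}-\frac{(1-\epsilon)C_A}{2C_F}\right]\frac{V^2}{m}+V_{\rm spin}. \tag{16}
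$$

The third term is the one-loop $1/m$ potential, whose loop integral is the Fourier transform of $V^2$. In momentum space, with ${\bf q}={\bf p}'-{\bf p}$ and $\Sigma_{ij}=\frac12[\sigma_i,\sigma_j]$,

$$
\tilde V_{\rm spin}=\frac{\tilde V(q)}{4m^2}\left[3\left(\Sigma^{(1)}_{ij}+\Sigma^{(2)}_{ij}\right)p'_ip_j+\Sigma^{(1)}_{ij}\Sigma^{(2)}_{ik}q_jq_k\right].
$$

A triplet state is a matrix $\Psi=\sigma_i\Psi_i$, on which $\Sigma^{(1)}\Psi=\Sigma\Psi$ and $\Sigma^{(2)}\Psi=-\Psi\Sigma$. The last structure in the bracket has eigenvalue $(1-d)q^2$ when the vector $\Psi_i$ is parallel to $\bf q$, and $(d-3)q^2$ when it is perpendicular. Dropping contact terms again,

$$
(V_{\rm spin}\Psi)_i=\frac{V'}{m^2r}\left[\frac32(r_j\partial_i-r_i\partial_j)+\frac{d-2}{2}\left(\delta_{ij}-d\,\hat r_i\hat r_j\right)\right]\Psi_j .
$$

The ${}^3P_J$ states are $\Psi_i=T_{ij}r_jf(r)$. The tensor $T$ is a multiple of the identity for $J=0$, antisymmetric for $J=1$, and symmetric traceless for $J=2$. In these three cases $r_j\partial_i-r_i\partial_j$ has eigenvalues $1-d$, $-1$, $1$, and $\hat r_i\hat r_j$ has expectation values $1$, $0$, $2/(d+2)$.

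Mixing with the F wave does not affect the rate at first order. We may therefore set $V_{\rm spin}=w_JV'/(m^2r)$, with

$$
w_0=\frac{1-d^2}{2},\qquad w_1=\frac{d-5}{2},\qquad w_2=\frac32-\frac{(d-2)^2}{2(d+2)}. \tag{17}
$$

Two identities now reduce Eq. (16) to a solvable problem. First, on a solution of ${\cal H}_0\Psi=E\Psi$,

$$
\left[-\frac{{\bf p}^4}{4m^3}+\frac{\{{\bf p}^2,V\}}{2m^2}\right]\Psi=({\cal H}_0-E)\frac{3V}{4m}\Psi+\frac{-E^2+6EV-5V^2}{4m}\Psi. \tag{18}
$$

Second, the reduced radial function obeys $u''=Qu$, with $Q=(\ell-\epsilon)(\ell+1-\epsilon)/r^2+mV-mE$. For any function $B(r)$,

$$
(\partial_r^2-Q)\left(Bu'-\tfrac12B'u\right)=\left(2B'Q+BQ'-\tfrac12B'''\right)u .
$$

Choosing $B=rV\propto r^{2\epsilon}$ gives

$$
(\partial_r^2-Q)(rVu'-\epsilon Vu)=\left[2\ell(\ell+1-2\epsilon)\frac{V'}{r}-(1-6\epsilon)mV^2-4\epsilon mEV\right]u. \tag{19}
$$

The last term drops out as $\epsilon\to0$, since a Coulomb insertion has no ultraviolet pole.

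These identities eliminate the momentum dependent terms and $V'/r$, at the price of adding multiples of $Vu$ and $rVu'$ to the wave function. The additions do not change the matrix element. In dimensional regularization that element is proportional to the coefficient $N$ of $r^{\ell+1-\epsilon}$ in $u$, and every added term carries at least one extra factor $r^{2\epsilon}$. Nor do they change the normalization: at large $r$ and $\epsilon=0$, $Vu$ vanishes and $rVu'=-au'$ only shifts the phase.

We are left with

$$
u''=\left[\frac{(\ell-\epsilon)(\ell+1-\epsilon)}{r^2}+\Big(m+\frac{3E}{2}\Big)V+g(\epsilon)V^2-p^2\right]u, \tag{20}
$$

$$
g(\epsilon)=-1-\frac\epsilon2-\frac{(1-\epsilon)C_A}{2C_F}+\frac{(1-6\epsilon)\,w_J}{2\ell(\ell+1-2\epsilon)}\equiv g_0+\epsilon g_1+O(\epsilon^2). \tag{21}
$$

Near the origin the solution of Eq. (20), to first order in $g$, is

$$
u=Nr^{\ell+1-\epsilon}\left[1+\frac{g(\epsilon)\,(rV)^2}{4\epsilon(2\ell+1+2\epsilon)}+\dots\right],
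$$

where the omitted terms are suppressed by a power of $r$. Set $\delta=a^2g_0/(2\ell+1)$. Minimal subtraction defines $N_{\overline{\rm MS}}=N(1+\delta/4\epsilon)$. By Eq. (15), the limit $\epsilon\to0$ is then

$$
u=N_{\overline{\rm MS}}\,r^{\ell+1}\left[1+\delta\ln(\mu_fre^{\gamma_E})+\frac{a^2g_1-2\delta}{4(2\ell+1)}+\dots\right]. \tag{22}
$$

On the other hand, at $\epsilon=0$ Eq. (20) is a Coulomb equation with angular momentum $\ell'=\ell+\delta$. To our accuracy its Sommerfeld parameter is

$$
\eta=\frac{a(m+3E/2)}{2p}=\frac{C_F\alpha_s(1+\beta^2)}{2\beta}. \tag{23}
$$

Its regular solution with unit amplitude at infinity begins as

$$
u=\frac{e^{\pi\eta/2}\,|\Gamma(\ell'+1+i\eta)|}{2\,\Gamma(2\ell'+2)}\,(2pr)^{\ell'+1}.
$$

Expanding in $\delta$ and comparing with Eq. (22), we find that the relative correction to $|N_{\overline{\rm MS}}|^2$ at fixed $\eta$ is

$$
2\delta\left[\ln\frac{2p}{\mu_f}-\gamma_E+{\rm Re}\,\psi(\ell+1+i\eta)-2\psi(2\ell+2)\right]-\frac{a^2g_1-2\delta}{2(2\ell+1)}. \tag{24}
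$$

For $\ell=1$ this equals $\alpha_s^2R_J$, where

$$
R_J=K_J-2\gamma_J\left[\ln\frac{2p}{\mu_f}+\frac{\psi(2+i\eta)+\psi(2-i\eta)}{2}-\psi(2)\right]. \tag{25}
$$

The constants are $\gamma_J=-C_F^2g_0/3$ and $K_J=-C_F^2(10g_0+g_1)/6$. Equations (17) and (21) give the values in Table I.

**Table I.** Constants of the relativistic correction to the ${}^3P_J$ waves.

| $J$ | $g_0+\frac{C_A}{2C_F}$ | $g_1-\frac{C_A}{2C_F}$ | $\gamma_J$ | $K_J$ |
|---|---|---|---|---|
| 0 | $-2$ | $6$ | $\frac23C_F^2+\frac16C_FC_A$ | $\frac73C_F^2+\frac34C_FC_A$ |
| 1 | $-\frac54$ | $\frac12$ | $\frac5{12}C_F^2+\frac16C_FC_A$ | $2C_F^2+\frac34C_FC_A$ |
| 2 | $-\frac{13}{20}$ | $-\frac{54}{25}$ | $\frac{13}{60}C_F^2+\frac16C_FC_A$ | $\frac{433}{300}C_F^2+\frac34C_FC_A$ |

*The bound states.* Let $M$ be the current correlator, normalized so that ${\rm Im}\,M=\rho$. At each order it is a polynomial in $\ln\kappa$, with coefficients meromorphic in $\lambda$. The Coulomb Green function is proportional to $\sum_nu_nu_n/(n-\lambda)$, so the bound state singularities lie only at $\lambda=2,3,\dots$

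Above threshold $2i\rho=M(\kappa=-ip)-M(\kappa=ip)$. When $p$ is rotated to $i\kappa$, the right side becomes $M(\kappa)-M(e^{i\pi}\kappa)$. The second term has $\lambda<0$ and is regular. Since $M\simeq Z_n/[\pi(E_n-E)]$ near a level,

$$
Z_n=-2\pi i\,\mathop{\rm Res}_{E=E_n}\rho , \tag{26}
$$

where $\rho$ is the continuum expression, with $|D|^2$ continued as $D(\kappa)D(e^{i\pi}\kappa)$.

## V. Results

Combining Eqs. (2), (14) and (25), the NNLO cross section above threshold is

$$
\boxed{\ \hat\sigma_{+-}=\frac{32\pi N_c\alpha^2e_Q^4}{3\hat s}\,\beta^3\,{\cal C}\,\left(1+\alpha_s^2R_2\right)e^{\pi\eta(1+\overline W)}\prod_{n=2}^\infty\left|\Big(1-\frac{\lambda_n}{n}\Big)e^{\lambda_n/n}\right|^{-2}\ } \tag{27}
$$

Here $\eta$ is given by Eq. (23). The quantities $\overline W$ and $\lambda_n$ are given by Eqs. (9), (12) and (13), with $\ell=1$, $\lambda=i\eta$ and $\kappa=-ip$. Replacing $R_2$ by $R_0$ or $R_1$ in $\rho$ gives the spectral functions needed for scalar and axial vector production.

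For the bound states we first apply Eq. (26) to the static factor. The poles are at $\kappa=\kappa_n$, defined by $\lambda_n(\kappa_n)=n$ with $\lambda=ma/2\kappa$. Let $b=W'(t_n)/[1+W(t_n)]$ at this point, and let $\theta_j=H_{j+1}-H_{n+1}$. At the pole,

$$
\lambda_j=n\left[1+b\theta_j+b^2(\theta_j^2+h_j-h_n)\right],\qquad \frac{d\lambda_n}{d\ln\kappa}=-n(1+b).
$$

In $D(e^{i\pi}\kappa)$ each $\lambda_j$ changes sign and $\theta_j\to\theta_j-i\pi$. The real part of the exponent (9) becomes $-\pi^2n(b/2+b^2\theta_0)$.

Since $Z_n>0$, we may take the modulus of every factor. This gives the static residue $4\pi(n^2-1)\kappa_n^5\,\Omega_n/m^4$, with

$$
\begin{aligned}
\ln\Omega_n={}&-b+\frac{b^2}{2}-\pi^2n\Big(\frac b2+b^2\theta_0\Big)-\pi^2b^2\sum_{j\ge2}\left[\frac{n^2}{j(j+n)}+\frac{n^2}{2(j+n)^2}\right]\\
&+\sum_{j\ge2,\ j\ne n}\left[\frac{n^2\left[2b\theta_j+b^2(3\theta_j^2+2h_j-2h_n)\right]}{j^2-n^2}+\frac{2n^4b^2\theta_j^2}{(j^2-n^2)^2}\right].
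\end{aligned} \tag{28}
$$

For the lowest state, $\ln\Omega_2\simeq-(1+2\pi^2/3)\,b+7.17\,b^2$.

The relativistic corrections follow from $\rho\propto\beta^3p^{2\delta}e^{\pi\eta}\,\Gamma(2+\delta+i\eta)\Gamma(2+\delta-i\eta)$, with the normalization fixed by Eq. (25). The pole moves to $i\eta=n+\delta$, where

$$
|\beta|=\frac a{2n}\Big(1-\frac\delta n-\frac{a^2}{4n^2}\Big),\qquad \frac{dE}{d(i\eta)}=\frac{4m|\beta|^3}{a}\Big(1-\frac52|\beta|^2\Big).
$$

Together with the static factor this gives

$$
E_n=-\frac{\kappa_n^2}{m}\left[1+\frac{2\gamma_J\alpha_s^2}{n}-\frac{11a^2}{16n^2}\right], \tag{29}
$$

$$
Z_n=\frac{4\pi(n^2-1)\kappa_n^5}{m^4}\,\Omega_n\left\{1-\frac{17a^2}{8n^2}+\alpha_s^2\left[K_J-2\gamma_J\Big(\ln\frac{ma}{n\mu_f}+H_{n+1}-1-\frac3n\Big)\right]\right\}. \tag{30}
$$

The NNLO levels are already known [18]. The residues with $J=2$ complete Eq. (5).

Equation (27) also fixes the three leading powers of $\beta$ at every loop order. We set $\mu=\mu_f=m$ and define

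$$
y=\frac{\alpha_s}{\pi},\quad L=\ln2\beta,\quad c=\frac{\pi C_F}{2},\quad k=1+\frac{\pi^2}{3},
$$

$$
\bar v_1=v_1\big|_{t=1-L},\quad \bar v_2=v_2\big|_{t=1-L}+\frac{\pi^2\beta_0^2}{3},\quad c_1=-4C_F,\quad c_2=4C_F^2+2\Delta+\pi^2(K_2-2\gamma_2L).
$$

Using $\sum_{n\ge2}H_{n+1}/n^2=2\zeta_3+\zeta_2-5/2$, we obtain

$$
\begin{aligned}
\frac{\hat\sigma_{+-}}{\hat\sigma^0_{+-}}={}&1+y\left[\frac{\pi c}{\beta}+c_1+\pi c\beta\right]+y^2\left[\frac{kc^2}{\beta^2}+\frac{\pi c}{\beta}\Big(\frac{\bar v_1}{4}+c_1\Big)+2kc^2+c_2\right]\\
&+y^3\bigg[\frac{\pi c^3}{\beta^3}+\frac{c^2}{\beta^2}\Big\{k\Big(\frac{\bar v_1}{2}+c_1\Big)-\frac{\beta_0}{2}(4\zeta_3-3)\Big\}\\
&\qquad\quad+\frac{\pi c}{\beta}\Big(3c^2+\frac{\bar v_2}{16}+\frac{c_1\bar v_1}{4}+c_2\Big)\bigg]+\dots
\end{aligned} \tag{31}
$$

For top, $n_l=5$ and $\sum e_i^2/e_Q^2=11/4$, so that

$$
\begin{aligned}
\frac{\hat\sigma_{+-}}{\hat\sigma^0_{+-}}={}&1+y\left[\frac{6.580}{\beta}-5.333+6.580\beta\right]+y^2\left[\frac{18.82}{\beta^2}-\frac{2.01+25.22L}{\beta}+41.87-20.76L\right]\\
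&+y^3\left[\frac{28.86}{\beta^3}+\frac{58.5-144.3L}{\beta^2}+\frac{349.9-287.5L+96.7L^2}{\beta}\right]+\dots
\end{aligned} \tag{32}
$$

The last power of $\beta$ in each bracket lies beyond the NLO resummation. At $\beta=0.2$ and $\alpha_s=0.108$, these three terms add $0.26$ to the $2.97$ given by the other displayed terms. The large two-loop hard constant, $4C_F^2+2\Delta=-50.70$, is almost cancelled by $\pi^2K_2=54.93$. Including the two-loop hard factor alone would therefore be misleading.

The calculation passes the following checks.

1. The three $\gamma_J$ of Table I equal the known anomalous dimensions [9,10]. In particular, $\mu_f$ cancels in Eq. (27).

2. In the exact $O(\alpha_s)$ result [6], the explicit $\pi^2$ terms even in $\beta$ sum to $\pi\eta$ times the Born cross section, with $\eta$ as in Eq. (23).

3. The finite parts can be tested in the ${}^3S_1$ channel. For $\ell=0$ and no $w_J$ term, Eq. (24) at $\eta=0$ gives the constant $\alpha_s^2(\frac{13}{4}C_F^2+\frac54C_FC_A)$. The contact potential adds $-\frac{29}{36}\alpha_s^2C_F^2$. The corresponding rational terms of the squared vector hard coefficient are $\alpha_s^2(-\frac{79}{18}C_F^2+\frac{89}{72}C_FC_A)$. The total, $\alpha_s^2(-\frac{35}{18}C_F^2+\frac{179}{72}C_FC_A)$, is the full QCD value [19].

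4. For $\ell=0$, the $y^3$ term of Eq. (14) contains $C_A^2C_F(16.586L^2-22.572L+42.936)/\beta$ and $-C_AC_F^2(29.764L+7.770)/\beta^2$. Both agree with the threshold expansion obtained from the three-loop vector form factors [20].

5. For $C_F=1$, $C_A=0$ and $W=0$, Eq. (29) gives the known shift $-43m\alpha^4/15360$ of the positronium $2\,{}^3P_2$ level.

## VI. Conclusions

We have raised the resummed cross section for $\gamma\gamma\to Q\bar Q$ with opposite photon helicities from NLO to NNLO. Equation (27) gives the continuum, and Eqs. (28)–(30) give the bound states. Together with [4], both helicity configurations are now known to second order relative to their leading terms. The product formula (14) holds for every partial wave.

The new terms matter for polarized beams, since the unpolarized rate near threshold is dominated by the S wave. Like the threshold factor of [1], our result is for a narrow quark. For top with its physical width, the resonant part follows from a dispersion integral over $\rho$ at $E+i\Gamma_t$, up to a polynomial in the energy. That polynomial must be combined with nonresonant $W^+W^-b\bar b$ production [2,5], which is not parametrically small in a P wave and which we have not computed.
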